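# The proton charge radius from lepton scattering with a guaranteed extrapolation error

Claude

*Autonomous unpublished manuscript*

**Abstract.** The charge radius of the proton is defined by the slope of its electric form factor $G_E$ at zero momentum transfer, a point that no scattering experiment reaches. Ordinary and muonic hydrogen now agree on the radius, but values from scattering still depend on the function used to extrapolate. We derive a closed formula for the radius in terms of a few values of $G_E$, with a strict bound on its error. It assumes only a broad band for the spectral function below $0.5$ GeV$^2$ and a loose integral bound above. With four values of $G_E$ the extrapolation error is at most $0.0014$ fm, and we prove that no method using the same input can guarantee less. We also turn the lower bound of Hagelstein and Pascalutsa into a sharp two-sided bound, under a weaker assumption than theirs. We discuss the consequences for existing and upcoming experiments.

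## I. INTRODUCTION

The proton is the only stable hadron, and its charge radius $r_{Ep}$ is among the simplest quantities that QCD must explain. The radius also enters the energy levels of hydrogen, and through them the Rydberg constant. Spectroscopy and elastic lepton scattering measure the same slope of $G_E$, so the two methods must agree.

Gao and Vanderhaeghen (2021) reviewed both methods and left two questions open. The first was whether electronic and muonic systems give the same radius. Spectroscopy has since answered it. The $2S$–$6P$ transition in hydrogen gives $0.8406(15)$ fm (Maisenbacher *et al.*, 2026), and the latest evaluation for muonic hydrogen gives $0.84076(39)$ fm (Maroń and Pachucki, 2026); see also Miller (2026).

The second question was what radius the scattering data imply. The review found that different analyses of the same data allowed no firm conclusion. This is still the case, and Maisenbacher *et al.* omit scattering from their comparison for that reason. The remedy described in the review is to select a fit function by testing it on a finite list of form factor models.

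In this paper we replace that test by a proof. We construct an estimate of the radius whose error is bounded for every form factor in a wide class, and we show that the bound is the best possible. For the PRad kinematics, supplemented by two values of $G_E$ that are already known well enough, the bound is $0.0014$ fm. This is well below the $0.0036$ fm projected for PRad-II. The results are analytic and concern the extrapolation only; we do not reanalyze cross sections.

The paper is organized as follows. Section II describes the existing approaches. Section III states our assumptions and constructs the optimal weights. Section IV derives the error bound and proves its optimality. Section V obtains two-sided bounds from the phase of the form factor. Section VI discusses experiments, and Section VII concludes.

## II. THE EXTRAPOLATION PROBLEM

### A. Modern analyses of electron scattering data

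Bernauer *et al.* (2010) obtained $0.879(8)$ fm from the Mainz data with polynomial and spline fits. The PRad collaboration obtained $0.831(7)_{\rm stat}(12)_{\rm syst}$ fm (Xiong *et al.*, 2019) with the rational (1,1) function $(1+p_1Q^2)/(1+p_2Q^2)$. Yan *et al.* (2018) selected this function by fitting pseudo-data from nine models. Their study does not bound the bias for a form factor outside that list.

Hill and Paz (2010) expanded $G_E=\sum_k a_kz^k$ in a conformal variable and bounded the coefficients. With this method Lee, Arrington and Hill (2015) found $0.895(20)$ fm from the Mainz data. Paz (2020) found $0.828^{+0.011}_{-0.012}$ fm from the PRad data, with a statistical error more than 50% larger than that of the rational fit.

Lin, Hammer and Meißner (2022) used dispersion relations and found $0.840$ fm, with statistical and model errors of $0.002$–$0.003$ fm each. Alarcón, Higinbotham and Weiss (2020) found $0.842(2)(10)$ fm. Both describe the high-mass spectral function by effective poles, and estimate the model error by varying that description.

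Hagelstein and Pascalutsa (2019) avoided fitting altogether. Assuming that $G_E$ has no zeros and a non-negative phase, they showed that $-6\ln G_E/Q^2$ is a lower bound on $r_{Ep}^2$. They did not obtain an upper bound. Horbatsch (2020) applied their radius function to the PRad data.

### B. Related mathematical methods

Estimating a spectral integral by a linear combination of data goes back to Backus and Gilbert (1968). The general worst-case theory is known as optimal recovery (Micchelli and Rivlin, 1977). Boyle *et al.* (2018) used dispersive weights with spacelike poles, and Abbott *et al.* (2026) bound integrals of positive spectral functions by convex optimization.

The rational function of Section III.B is the classical one of Chebyshev and Markov (Achieser, 1956). Mattei, Milton and Putinar (2020) studied the same approximation problem for two-phase materials. The bounds of Section V are of Markov–Krein type (Krein and Nudelman, 1977). Our contribution is the exact solution for a spectral class suited to the proton, and the resulting radius bounds.

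## III. THE ELECTRIC FORM FACTOR AND ITS SPECTRAL FUNCTION

### A. Dispersion relation and assumptions

We take $G_E$ to be the one-photon-exchange form factor, with radiative corrections removed. We write $x=Q^2$, $G(x)=G_E(t=-x)$ and $a=r_{Ep}^2/6$. The cut begins at $t_c=4m_{\pi^\pm}^2=0.07792$ GeV$^2$. With $s=1/t$, the once-subtracted dispersion relation reads

$$
h(x)\equiv\frac{1-G(x)}{x}=\int\frac{d\mu(s)}{1+sx},\qquad d\mu=\frac{{\rm Im}\,G_E(t)}{\pi t^2}\,dt,\qquad a=\int d\mu . \tag{1}
$$

Near $r_{Ep}=0.84$ fm one has $a=3.02$ GeV$^{-2}$, and $\delta a=0.01$ GeV$^{-2}$ corresponds to $\delta r_{Ep}=0.00139$ fm.

Finitely many values of $G$ cannot constrain $a$ without some restriction on $\mu$. We split the cut at $t_1$ and assume

$$
0\le \frac{{\rm Im}\,G_E(t)}{t^2}\le C\qquad (t_c<t<t_1), \tag{2}
$$

$$
\frac1\pi\int_{t_1}^\infty\frac{|{\rm Im}\,G_E(t)|}{t^2}\,dt\le W . \tag{3}
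$$

Equation (3) admits any signed measure on $0\le s\le1/t_1$ with total variation at most $W$. It therefore allows any number of resonances, of either sign and any width. Our reference values are

$$
t_1=0.5\ {\rm GeV}^2,\qquad C=20\ {\rm GeV}^{-4},\qquad W=150\ {\rm GeV}^{-2}. \tag{4}
$$

These are physical assumptions, chosen with a wide margin. Below $t_1$ the three-pion continuum is small (Bernard, Kaiser and Meißner, 1996; Kaiser and Passemar, 2019). The two-pion continuum is positive there and is fixed by pion-nucleon scattering and the pion form factor (Hoferichter *et al.*, 2016). At one loop in chiral perturbation theory, ${\rm Im}\,G_E/t^2$ peaks at about 6 GeV$^{-4}$ near $t=0.14$ GeV$^2$. The pion form factor enhances it by less than a factor of two at that point.

Hoferichter *et al.* find that the two-pion continuum up to 1 GeV$^2$, including the $\rho$ peak, contributes $0.418(32)$ fm$^2$ to the squared radius. Equation (2) allows $0.63$ fm$^2$ from below $0.5$ GeV$^2$ alone.

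The value of $W$ is fifty times $a$, so it allows very large cancellations among heavy states. It is also much weaker than the usual bounds in the $z$ expansion. With $z=0$ at $t=0$, Parseval's identity gives

$$
\sum_k a_k^2=\frac1\pi\int_{t_c}^\infty |G_E|^2\frac{\sqrt{t_c}\,dt}{t\sqrt{t-t_c}} .
$$

By the Cauchy–Schwarz inequality, the left side of Eq. (3) is then at most

$$
\left[\frac{2\sum_k a_k^2}{3\pi\,t_c^{1/2}t_1^{3/2}}\right]^{1/2}=1.47\Big(\sum_k a_k^2\Big)^{1/2}\ {\rm GeV}^{-2}. \tag{5}
$$

Hence Eq. (3) holds whenever $\sum_k a_k^2\le100^2$. Coefficients are usually assumed to be no larger than 5 or 10.

### B. Optimal weights

Let $x_1,\dots,x_n$ be distinct positive momentum transfers. For any weights $\gamma_i$, Eq. (1) gives

$$
a-\sum_{i=1}^n\gamma_ih(x_i)=\int e(s)\,d\mu(s),\qquad e(s)=1-\sum_{i=1}^n\frac{\gamma_i}{1+sx_i}. \tag{6}
$$

We choose the weights to make the kernel $e$ small on an interval $[s_-,s_+]$ on which all $1+sx_i$ are positive. Define

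$$
z_i=\frac{\sqrt{1+s_+x_i}-\sqrt{1+s_-x_i}}{\sqrt{1+s_+x_i}+\sqrt{1+s_-x_i}},\qquad Z=\prod_{i=1}^nz_i,\qquad E=\frac{2Z}{1+Z^2}. \tag{7}
$$

The substitution $s=\tfrac12(s_++s_-)+\tfrac14(s_+-s_-)(\zeta+1/\zeta)$ gives

$$
1+sx_i=\frac{1+s_-x_i}{(1-z_i)^2}\,(1+z_i\zeta)(1+z_i/\zeta). \tag{8}
$$

Now set

$$
e(s)=\frac{b(\zeta)+1/b(\zeta)}{Z+1/Z},\qquad b(\zeta)=\prod_{i=1}^n\frac{\zeta+z_i}{1+z_i\zeta}. \tag{9}
$$

Since $b(1/\zeta)=1/b(\zeta)$, this is a rational function of $s$. By Eq. (8) its only poles are simple ones at $s=-1/x_i$. It tends to 1 as $s\to\infty$, because $b(0)=Z$. It therefore has the form required in Eq. (6), and the residues at $\zeta=-z_i$ give

$$
\gamma_i=\frac{(1+s_-x_i)(1+z_i)^2}{1+Z^2}\prod_{k\ne i}\frac{z_k(1-z_iz_k)}{z_k-z_i}. \tag{10}
$$

We need three properties of this kernel.

(i) On $[s_-,s_+]$ one has $|\zeta|=|b|=1$, so $e=E\cos(\arg b)$ and $|e|\le E$. As $\zeta$ runs over the upper half circle, $\arg b$ increases from 0 to $n\pi$. Thus there are points $s_+=u_0>u_1>\dots>u_n=s_-$ with $e(u_k)=(-1)^kE$.

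(ii) As $s$ increases from $s_+$ to infinity, $\zeta$ falls from 1 to 0 and $b$ falls from 1 to $Z$. Hence $e$ increases from $E$ to 1.

(iii) Both $E$ and $e(s)$ for $s>s_+$ increase with each $z_i$. For $E$ this is evident. For $e$, put $\tau=-\ln b$ and $\tau_0=-\ln Z>\tau$. Then $e=\cosh\tau/\cosh\tau_0$, and

$$
\frac{\partial\ln e}{\partial z_i}=\frac{\tanh\tau_0}{z_i}-\frac{(1-\zeta^2)\tanh\tau}{(\zeta+z_i)(1+z_i\zeta)}>0 .
$$

## IV. THE EXTRACTION OF THE PROTON CHARGE RADIUS

### A. The error bound

We take $[s_-,s_+]=[0,1/t_1]$. By property (i) and Eq. (3), the region $t\ge t_1$ contributes at most $EW$ in modulus to the integral in Eq. (6). By property (ii) and Eq. (2), the region $t<t_1$ contributes between 0 and $CJ$, where

$$
J=\frac1\pi\int_{t_c}^{t_1}e(1/t)\,dt=\frac1\pi\left[(-1)^nE\,(t_1-t_c)+\sum_i\gamma_ix_i\ln\frac{t_1+x_i}{t_c+x_i}\right]. \tag{11}
$$

Here we used $1-\sum_i\gamma_i=e(0)=(-1)^nE$. It follows that every form factor satisfying Eqs. (1)–(3) obeys

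$$
\boxed{\ \left|\frac{r_{Ep}^2}{6}-\sum_{i=1}^n\gamma_i\,\frac{1-G(x_i)}{x_i}-\frac{CJ}{2}\right|\le\Delta\equiv\frac{CJ}{2}+EW.\ } \tag{12}
$$

Equation (2) is needed only on average. The kernel $e(1/t)$ is positive and decreasing in $t$. An integration by parts therefore shows that Eq. (12) still holds if the mean of ${\rm Im}\,G_E/t^2$ over $[t_c,t']$ lies in $[0,C]$ for every $t'\le t_1$.

### B. Optimality

We now construct two admissible form factors that agree at all $x_i$ and whose values of $a$ differ by $2\Delta$.

Let $m_L$ be the measure $C\,dt/2\pi$ on $t_c<t<t_1$, so that it is supported on $s>u_0$. Define

$$
P(s)=\prod_{i=1}^n(1+sx_i),\qquad \Omega(s)=\prod_{k=0}^n(s-u_k),
$$

$$
w_k=\frac{P(u_k)}{|\Omega'(u_k)|},\qquad g_k=\int\frac{\Omega(s)\,dm_L}{(s-u_k)P(s)} .
$$

The sign of $\Omega'(u_k)$ is $(-1)^k$, and $g_0\ge g_k$ for all $k$. For $\lambda\ge g_0$ consider

$$
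m=m_L+\sum_{k=0}^n(-1)^kw_k(\lambda-g_k)\,\delta_{u_k}. \tag{13}
$$

For a polynomial $p$ of degree below $n$, Lagrange interpolation gives

$$
p(s)=\sum_k\frac{p(u_k)\,\Omega(s)}{\Omega'(u_k)(s-u_k)},\qquad \sum_k\frac{p(u_k)}{\Omega'(u_k)}=0 .
$$

These two identities imply $\int(p/P)\,dm=0$. In particular $\int dm/(1+sx_i)=0$ for every $i$, so adding $m$ to a spectral measure changes none of the values $G(x_i)$.

The point masses in Eq. (13) have total variation $\sum_kw_k(\lambda-g_k)$. We can choose $\lambda\ge g_0$ to make this equal to $W$ whenever

$$
W\ge W_*\equiv\sum_kw_k(g_0-g_k).
$$

Their signs agree with those of $e(u_k)$. Hence

$$
\int dm=\int e\,dm=\frac{CJ}{2}+EW=\Delta .
$$

The two measures $m_L\pm m$ satisfy Eqs. (2) and (3). They give the same $G(x_i)$, and their values of $a$ differ by $2\Delta$. Any procedure must err by at least $\Delta$ on one of them.

*Therefore, for $W\ge W_*$, no linear or nonlinear procedure based on the values $G(x_i)$ has a smaller worst-case error on the class (1)–(3) than Eq. (12).*

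It remains to bound $W_*$. The polynomial $eP$ has degree $n$ and leading coefficient $X=\prod_ix_i$. Partial fractions give $eP/\Omega=E\sum_kw_k/(s-u_k)$. It follows that $E\sum_kw_k=X$ and $E\sum_kw_kg_k=\int e\,dm_L$, so

$$
EW_*=\int\left[\frac{X\,\Omega}{(s-u_0)P}-e\right]dm_L .
$$

The polynomial $(e^2-E^2)P^2$ has degree $2n$. It vanishes at $u_0$ and $u_n=0$, and has double zeros at the other $u_k$. Comparing leading coefficients gives

$$
(e^2-E^2)P^2=\frac{(1-E^2)X^2\,\Omega^2}{s\,(s-u_0)} .
$$

For $s>u_0$ we have $e\le1$, and so $(e^2-E^2)/(1-E^2)\le e^2$. Thus $X\Omega/[(s-u_0)P]\le e\sqrt{s/(s-u_0)}$, and

$$
W_*\le\frac{C}{2\pi E}\int_{t_c}^{t_1}e(1/t)\left[(1-t/t_1)^{-1/2}-1\right]dt . \tag{14}
$$

### C. A four-point formula

We choose $x_i=0.02,\ 0.06,\ 0.3,\ 1.0$ GeV$^2$. The first two points correspond to the PRad range, and the last two are supplied by existing data. Equation (7) gives

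$$
z_i=0.00980486,\quad 0.0283246,\quad 0.116963,\quad 0.267949 ,
$$

and $E=1.741\times10^{-5}$. Equations (10) and (11) give $J=7.54\times10^{-4}$ GeV$^2$. With the values in Eq. (4), the result is

$$
\begin{aligned}
\frac{r_{Ep}^2}{6}={}&1.75977\,h(0.02)-0.81685\,h(0.06)+0.06243\,h(0.3)\\
&-0.00536\,h(1.0)+(0.0075\pm0.0102)\ {\rm GeV}^{-2}.
\end{aligned} \tag{15}
$$

The quoted range is a strict bound and corresponds to $\pm0.0014$ fm. It is linear in $C$ and $W$, so other choices are easily substituted.

To verify optimality we evaluate the kernel. At $t=t_c$, 0.1, 0.15, 0.2, 0.25, 0.3 and 0.4 GeV$^2$, it is below 0.049, 0.029, 0.011, 0.0045, 0.0021, 0.0010 and 0.0002, respectively. It decreases with $t$, so each value bounds it on the following subinterval. The bracket in Eq. (14) integrates in closed form, and the integral is below $7.6\times10^{-4}$ GeV$^2$. Hence $W_*<140$ GeV$^{-2}$, which is less than $W$, and Eq. (15) is optimal.

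Table I gives two further cases. In Eq. (14) the kernel decreases while the bracket increases, and the bracket has mean value below 1.18. Chebyshev's integral inequality then gives $W_*\le1.18\,CJ/2E$. This is below 36 GeV$^{-2}$ for the first row and below 12 GeV$^{-2}$ for the third, so both are also optimal.

**Table I.** Smallest extrapolation error that can be guaranteed, for $t_1=0.5$ GeV$^2$ and $r_{Ep}\simeq0.84$ fm. Dimensionful entries are in powers of GeV, except in the last column. The third row is explained in Section VI.B.

| $x_i$ | $\gamma_i$ | $E$ | $J$ | $C$ | $W$ | $\delta r_{Ep}$ (fm) |
|---|---|---|---|---|---|---|
| 0.02, 0.06 | 1.5591, −0.5597 | $5.55\times10^{-4}$ | $1.67\times10^{-3}$ | 20 | 150 | 0.014 |
| 0.02, 0.06, 0.3, 1 | 1.7598, −0.8169, 0.0624, −0.0054 | $1.74\times10^{-5}$ | $7.54\times10^{-4}$ | 20 | 150 | 0.0014 |
| 0.04, 0.3, 1, 2 | 1.3899, −0.5800, 0.2792, −0.0894 | $4.61\times10^{-4}$ | $4.28\times10^{-3}$ | 2 | 15 | 0.0016 |

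For comparison with the bounded $z$ expansion, let $\bar z_i$ be the four points in the usual variable $z$, whose cut starts at $t_c$. Their product is $1.75\times10^{-3}$. The perturbation

$$
\delta G=\pm5z\prod_i\frac{\bar z_i-z}{1-\bar z_iz}
$$

has $\sum_k(\delta a_k)^2=5^2$ and vanishes at the origin and at all four points. Since $z\simeq x/4t_c$ near the origin, it shifts the radius by $0.004$ fm. It has modulus 5 on the whole cut, whereas Eq. (2) limits ${\rm Im}\,G_E$ to $0.2$ at $t=0.1$ GeV$^2$. Our smaller error comes from using this low-energy information.

### D. Normalization and experimental uncertainties

Suppose an experiment provides only the ratios $y_i=G(x_i)/G(x_0)$ to a small reference point $x_0$. Since $G(x_0)=1-x_0h(x_0)$,

$$
\sum_i\gamma_ih(x_i)=\sum_i\gamma_i\frac{1-y_i}{x_i}+\kappa\,h(x_0),\qquad \kappa=x_0\sum_i\frac{\gamma_iy_i}{x_i}.
$$

Equations (1)–(3) give

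$$
|a-h(x_0)|\le x_0\int s\,d|\mu|\le\delta_0\equiv x_0\left[\frac C\pi\ln\frac{t_1}{t_c}+\frac W{t_1}\right].
$$

Inserting these relations in Eq. (12), we obtain

$$
\left|(1-\kappa)\,a-\sum_i\gamma_i\frac{1-y_i}{x_i}-\frac{CJ}2\right|\le\Delta+|\kappa|\,\delta_0 . \tag{16}
$$

At the lowest PRad point, $x_0\simeq2\times10^{-4}$ GeV$^2$, one has $\kappa\simeq0.014$ and $\delta_0=0.062$ GeV$^{-2}$. An unknown overall normalization thus raises the bound to $0.0016$ fm.

Equation (15) is linear in the data, so any experimental covariance matrix propagates exactly. The sensitivities are

$$
\frac{\partial a}{\partial G(x_i)}=(-88.0,\ \ 13.6,\ \ -0.21,\ \ 0.005)\ {\rm GeV}^{-2}. \tag{17}
$$

An error of $0.01$ in each of the last two values changes the radius by only $0.0003$ fm. These two modestly known values nevertheless reduce the guaranteed error tenfold, as Table I shows.

A rational (1,1) function with $G(0)=1$ through the first two points has $1/a=1.5/h(0.02)-0.5/h(0.06)$. At the PRad parameters its sensitivities are $(-83.9,\ 11.5)$ GeV$^{-2}$. For equal and independent errors at those two points, the guarantee costs about 5% in statistical precision.

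More data can be used by averaging Eq. (12), with positive weights, over pairs $x_1<x_2$ with $x_1\le0.02$ and $x_2\le0.06$ GeV$^2$. By property (iii), the extrapolation error of the average is no larger than in Eq. (15). We do not claim that such an average is statistically optimal.

## V. TWO-SIDED BOUNDS FROM THE PHASE OF THE FORM FACTOR

### A. Bounds from $n$ points

In this section we drop Eqs. (2) and (3) and make no assumption about the size of the spectral function. We assume instead that $G_E(t)>0$ for $-Q_0^2<t<t_c$. We also assume that in the upper half $t$ plane $G_E$ has no zeros and its phase, continued from $t=0$, is non-negative.

The assumption of Hagelstein and Pascalutsa is the case $Q_0=\infty$. Ours also allows a spacelike zero, which the polarization data suggest may occur at large $Q^2$. Those data support $Q_0^2=5$ GeV$^2$ (Puckett *et al.*, 2010), which we use below. The absence of complex zeros is not established, so we regard Section IV as the more secure of our two approaches.

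Set $s_-=-1/Q_0^2$ and $s_+=1/t_c$. The function $-\ln G_E(1/v)$ is analytic in $v$ outside $[s_-,s_+]$ and real on the rest of the real axis. It vanishes at infinity and has non-negative imaginary part for ${\rm Im}\,v>0$. By the Nevanlinna representation (Donoghue, 1974), any such function equals $\int d\nu(s)/(s-v)$ with a finite positive measure $\nu$ on the interval. At $v=-1/x$ this gives

$$
R(x)\equiv-\frac{\ln G(x)}{x}=\int_{s_-}^{s_+}\frac{d\nu(s)}{1+sx},\qquad a=\int d\nu . \tag{18}
$$

Section III.B now applies to $R$, for any $x_i<Q_0^2$. Positivity of $\nu$ and property (i) give $|a-\sum_i\gamma_iR(x_i)|\le Ea$. Since $1\pm E=(1\pm Z)^2/(1+Z^2)$, we obtain

$$
\boxed{\ \frac{\tilde r}{1+Z}\le r_{Ep}\le\frac{\tilde r}{1-Z},\qquad \tilde r^2=6(1+Z^2)\sum_i\gamma_iR(x_i).\ } \tag{19}
$$

The relative half-width of this interval is exactly the product $Z$ of the conformal variables.

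The bound is sharp among positive measures. By Eq. (13) with $m_L=0$, the measures $\sum_{k\ \rm even}w_k\delta_{u_k}$ and $\sum_{k\ \rm odd}w_k\delta_{u_k}$ give the same $R(x_i)$. The kernel equals $E$ on the first and $-E$ on the second, so they attain the two ends of Eq. (19).

For the four points of Section IV.C, Eq. (7) now gives $z_i=0.0581$, $0.1447$, $0.3887$ and $0.6123$. Thus $Z=0.0020$, and the half-width is $0.0017$ fm. Two independent sets of assumptions therefore lead to similar guarantees.

### B. Normalization-free bounds from three points

For three points $0\le x_0<x_1<x_2<Q_0^2$ we can find the exact range of the radius for the given data, with the normalization unknown. Define

$$
D_i=\frac{\ln[G(x_0)/G(x_i)]}{x_i-x_0}=\int\frac{d\nu(s)}{(1+sx_0)(1+sx_i)},\qquad i=1,2 .
$$

The ratio $D_1/D_2$ is a weighted mean of the increasing function $(1+sx_2)/(1+sx_1)$. The same $D_1$ and $D_2$ are therefore produced by non-negative masses at the two endpoints $s_\pm$. They are also produced by a single mass $a_-$ at a point $\sigma\in[s_-,s_+]$, where

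$$
\sigma=\frac{D_1-D_2}{x_2D_2-x_1D_1},\qquad a_-=D_1(1+\sigma x_0)(1+\sigma x_1). \tag{20}
$$

For $\alpha,\beta\in[s_-,s_+]$ let

$$
k_{\alpha\beta}(s)=(s-\alpha)(s-\beta)\,\frac{x_1x_2(1+sx_0)+x_0x_2(1+\alpha x_1)+x_0x_1(1+\beta x_2)}{(1+sx_0)(1+sx_1)(1+sx_2)} .
$$

The fraction is positive on the interval. The full numerator and the denominator have the same coefficients of $s^3$ and $s^2$. Hence $1-k_{\alpha\beta}$ is a linear combination of the two integrands defining $D_1$ and $D_2$. Its integral is thus the same for $\nu$ as for the single mass:

$$
a-\int k_{\alpha\beta}\,d\nu=a_-\,[1-k_{\alpha\beta}(\sigma)] .
$$

The choice $\alpha=\beta=\sigma$ makes $k\ge0$, and the choice $\alpha=s_-$, $\beta=s_+$ makes $k\le0$. We conclude that

$$
a_-\le\frac{r_{Ep}^2}{6}\le a_-\,[1-k_{s_-s_+}(\sigma)] . \tag{21}
$$

The single mass attains the lower bound, and the endpoint masses attain the upper bound.

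## VI. EXISTING AND UPCOMING EXPERIMENTS

### A. The PRad experiment at JLab

As an illustration we read the two low-$Q^2$ values from the published PRad curve. Its parameters are $p_1=-0.0715$ GeV$^{-2}$ and $p_2=2.88$ GeV$^{-2}$ (Paz, 2020), which correspond to $0.8304$ fm. They give $h(0.02)=2.7908$ GeV$^{-2}$ and $h(0.06)=2.5166$ GeV$^{-2}$. From the parameterization of Kelly (2004) we take $G(0.3)=0.480$ and $G(1.0)=0.165$, and assign each an error of $0.01$. Equation (15) gives

$$
r_{Ep}=0.8325\pm0.0014_{\rm extrapolation}\pm0.0003_{{\rm higher}\ Q^2}\ {\rm fm}. \tag{22}
$$

With $x_0=0$ and the two low-$Q^2$ values alone, Eq. (21) gives $\sigma=1.35$ GeV$^{-2}$ and

$$
0.830\ {\rm fm}\le r_{Ep}\le0.838\ {\rm fm}. \tag{23}
$$

From the same two values, the bound of Hagelstein and Pascalutsa gives only $r_{Ep}\ge0.819$ fm.

Equations (22) and (23) are not new measurements. They use a fitted curve in place of the data and omit the PRad experimental uncertainty. They show that no admissible form factor through these values has a radius near $0.879$ fm. With the other three values fixed, Eq. (15) allows that radius only if $G(0.02)$ is lower by at least $0.0037$. A shift of $0.0006$, within the PRad systematic uncertainty, brings the muonic value inside the range.

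### B. Future scattering experiments

PRad-II aims at a total uncertainty of $0.0036$ fm (Gao and Vanderhaeghen, 2021). By Eq. (17), this corresponds to an effective error of about $3\times10^{-4}$ on $G(0.02)$. Equation (16) bounds the extrapolation error at less than half of that target, without selecting a fit function.

The demand on the experiment can be reduced by using the known two-pion continuum. Suppose ${\rm Im}\,G_E/t^2$ lies in a band of width $C$ around a known function $\rho_0(t)$ for $t<t_1$. The arguments of Section IV.A and IV.B carry over, with the offset $CJ/2$ replaced by $\pi^{-1}\int_{t_c}^{t_1}e(1/t)\rho_0(t)\,dt$ and with $\Delta$ unchanged.

The third row of Table I uses a band of $\pm1$ GeV$^{-4}$, roughly 10% of the continuum. It also uses $W=15$ GeV$^{-2}$, which follows from $\sum_ka_k^2\le10^2$. The guaranteed error is $0.0016$ fm, while the largest sensitivity to a low-$Q^2$ measurement falls from 88 to 35 GeV$^{-2}$. In exchange, an error of $0.005$ on $G(0.3)$ now contributes $0.0013$ fm.

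## VII. CONCLUSIONS

We have shown that the extrapolation error of the proton charge radius can be bounded without choosing a fit function. Under the broad spectral conditions (2)–(4), four values of $G_E$ determine the radius to $\pm0.0014$ fm, or to $\pm0.0016$ fm if the overall normalization is unknown. The first figure is the smallest that any method can guarantee from that input. Under an independent assumption on the phase, the previously known lower bound becomes a sharp two-sided bound.

The spectral and phase conditions are assumptions and are not derived from QCD. The bounds do not cover experimental errors, radiative corrections or two-photon exchange, and they do not resolve the disagreement between the Mainz and PRad form factor data. Muonic hydrogen remains the most precise source of the radius. Under the stated conditions, however, the extrapolation error in scattering is now as small as the total uncertainty of the best ordinary hydrogen measurement.
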